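\documentclass[journal,10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\genc{\gamma^{*\mathrm{encod}}}
\def\gapp{\gamma^{*\mathrm{approx}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{informal}{Informal Theorem}[section]
\newtheorem{definition}{Definition}[section]
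\newtheorem{remark}{Remark}[section]
\newtheorem{contrib}{Contribution}

\title{Unquantized ReLU networks double the approximation speed of dictionaries, and an exact law for quantized ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We address two questions on the approximation speed of ReLU networks: when it exceeds that of classical approximation families, and how many bits per weight are needed to reach it. First, we show that every linear combination of $n$ atoms of a dictionary, with polynomially bounded coefficients, is emulated to any polynomial accuracy by a network of fixed width with $n^{1/2+o(1)}$ bounded weights. The only assumption is that a single atom can be evaluated by Boolean circuits of depth $o(\log n)$. It holds for Fourier, Gabor, wavelet, shearlet, Gaussian, piecewise polynomial and ridge dictionaries. Hence, on \emph{every} set of functions, unquantized networks are at least twice as fast as each of these dictionaries. Such a doubling was known for specific smoothness classes, through localized expansions. Second, consider any set whose encoding speed $\gamma$ is attained by such a dictionary. We prove that networks with $M$ non-zero weights, depth $M^{\lambda}$ ($0<\lambda\leq1$) and $M^{\beta}$ bits per weight approximate it at speed exactly $(1+\min(\lambda,\beta))\gamma$. On all these sets, this determines the exponent of the minimal number of bits that preserves the approximation speed, a question raised by Gonon, Brisebarre, Gribonval and Riccietti. The main tool lets a few neurons run many branching programs simultaneously.
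\end{abstract}

\section{Introduction}
\noindent ReLU networks can imitate most classical approximation methods, and therefore approximate at least as fast as they do \cite{BGKP,EPGB}. We would like to know when they are strictly faster, and how much of the gain survives quantization, that is, the restriction of the weights to a prescribed finite set. Gonon, Brisebarre, Gribonval and Riccietti \cite{GBGR} studied both questions through two exponents. For a subset $\cC$ of an $L^p$ space and a sequence $\Sigma=(\Sigma_M)_{M\in\N}$ of subsets of this space, the \emph{approximation speed} and the \emph{encoding speed} are
\begin{align*}
\gapp(\cC|\Sigma)&:=\sup\Big\{\gamma\in\R:\ \sup_{f\in\cC}\inf_{\Phi\in\Sigma_M}\|f-\Phi\|_p=\cO_{M\to\infty}(M^{-\gamma})\Big\},\\
\genc(\cC)&:=\sup\big\{\gamma>0:\ H(\cC,\eps)=\cO_{\eps\to0}(\eps^{-1/\gamma})\big\}.
\end{align*}
Here $H(\cC,\eps)$ is the binary logarithm of the least number of closed $\eps$-balls centered in $\cC$ that cover $\cC$. Empty suprema are $-\infty$ and $0$ respectively.

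For networks with $M$ non-zero weights of polynomial magnitude and polylogarithmic depth, the approximation speed never exceeds the encoding speed \cite{EPGB,GBGR}. Such networks cannot beat a dictionary that already attains it. Much deeper networks escape this bound: they attain twice the encoding speed on H\"older, Sobolev and Besov balls \cite{Yar18,YZ,LSYZ,Siegel}. This \emph{super-convergence} has been established one class at a time. We show in Contribution~\ref{contrib1} that it requires no assumption on the class. Contribution~\ref{contrib2} gives its exact price in depth and in bits.

\begin{contrib}[networks versus dictionaries]\label{contrib1}
We call a dictionary \emph{parallelizable} if each atom available to $n$-term expansions can be evaluated, to any polynomial accuracy, by Boolean circuits of depth $o(\log n)$ (Definition~\ref{def:dict}). The usual dictionaries are parallelizable (Example~\ref{ex:dict}).

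\begin{informal}[see Theorems~\ref{thm:emul} and~\ref{thm:lower}]
Every $n$-term expansion in a parallelizable dictionary on $[0,1]^d$, with polynomially bounded coefficients, is approximated to any polynomial accuracy by a ReLU network of width $\cO(d)$ and depth $n^{1/2+o(1)}$, with weights in $[-1,1]$. Consequently, let $\Sigma_n$ be the set of these expansions and $\cN_M$ the set of networks with $M$ non-zero weights in $[-1,1]$. For every set $\cC$ with $\gapp(\cC|\Sigma)>0$,
\[
\gapp(\cC|\cN)\geq 2\,\gapp(\cC|\Sigma).
\]
\end{informal}

The known transference theorems from dictionaries to networks \cite{BGKP,EPGB} give the factor $1$. The factor $2$ cannot be improved (Corollary~\ref{cor:law}). Our bounds are polynomial in the dimension, so they also apply to high-dimensional shallow networks.

\begin{informal}[see Corollary~\ref{cor:shallow}]
Every normalized one-hidden-layer ReLU network with $n$ neurons is within $\eps$, uniformly on $[0,1]^d$, of a ReLU network with $\sqrt n\cdot\mathrm{poly}(d,\log(n/\eps))$ parameters. Barron's dimension-free rate $M^{-1/2}$ thus improves to $M^{-1}\,\mathrm{poly}(d,\log M)$.
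\end{informal}

The constructions of \cite{Yar18,YZ,LSYZ,Siegel} use localized atoms. Only a few atoms are non-zero at a given point, and the network looks up their coefficients in the binary digits of its weights. With ridge functions or sinusoids, all $n$ terms contribute at a typical point, and a network with $\sqrt n$ neurons cannot look them up one by one. Instead, we interpolate the programs of $\sqrt n$ atoms by a single program with polynomial entries over a finite field, and we store each polynomial in one real weight. A few neurons then execute these $\sqrt n$ programs at once. The $\sqrt n$ groups of atoms are added while still in encoded form, so that only one number has to be decoded.
\end{contrib}

\begin{contrib}[exact speeds of quantized and unquantized networks]\label{contrib2}
For depth $L_M$ and weights of polynomial magnitude, $\cO(L_M\log M)$ bits per weight preserve finite approximation speeds \cite[Thm.~V.1]{GBGR}. The minimal number of bits is left open in \cite{GBGR}. The lower bound \cite[Thm.~IV.2]{GBGR} concerns coordinate-wise rounding of worst-case parameters, so it does not exclude that better quantized networks exist. We obtain the following law.

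\begin{informal}[see Corollary~\ref{cor:law}]
Let $\cC$ be a set whose encoding speed is positive, finite, and attained by a parallelizable dictionary. Let $0<\lambda\leq1$ and $\beta\geq0$. ReLU networks with $M$ non-zero weights and depth $M^{\lambda}$ approximate $\cC$ at speed exactly
\[
\begin{array}{ll}
(1+\lambda)\,\genc(\cC) & \text{with arbitrary real weights,}\\
(1+\min(\lambda,\beta))\,\genc(\cC) & \text{with } M^{\beta}\text{ bits per weight.}
\end{array}
\]
The second value is attained by a uniform grid of $[-1,1]$, and no other finite set of the same size does better.
\end{informal}

On such sets, the unquantized speed can therefore be preserved if and only if $\beta\geq\lambda$. The sets covered include those defined by decay conditions in the usual orthonormal bases, and the variation spaces of shallow networks. Our matching upper bounds use standard counting and pseudo-dimension arguments. The new part is that they are attained.
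\end{contrib}

\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:packing} states the simultaneous evaluation of branching programs, which Section~\ref{sec:emul} applies to $n$-term expansions. Parallelizable dictionaries are the subject of Section~\ref{sec:dict}, and approximation speeds are derived in Section~\ref{sec:speeds}. Section~\ref{sec:conc} lists what remains open. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}
\noindent We write $\N=\{1,2,\dots\}$. Approximation takes place in $L^p=L^p(\mu)$, where $1\leq p\leq\infty$ and $\mu$ is an arbitrary Borel probability measure on $[0,1]^d$. The letter $\pi$, when it has an argument, denotes a polynomial that is at least $1$ on $\N$.

\subsection{ReLU neural networks}
\noindent Let $\rho(u):=\max(0,u)$, applied coordinate-wise. A ReLU network of depth $L$ is a list of affine maps $A_1,\dots,A_L$. Its parameter vector $\theta$ collects their weights and biases, and its realization is $R_\theta:=A_L\circ\rho\circ\dots\circ\rho\circ A_1$. Its width is the largest input or output dimension of these maps. There are no skip connections.

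\begin{definition}[Network approximation families]
Let $0\in\cA\subset\R$. We denote by $\cN(M,L,\cA)$ the set of realizations $\R^d\to\R$ of networks of depth at most $L$ whose parameters all belong to $\cA$, at most $M$ of them being non-zero. Given depths $\mathbf L=(L_M)$, always with $1\leq L_M\leq M$, and sets $\boldsymbol{\cA}=(\cA_M)$, we define
\[
\cN^{\mathbf L,\boldsymbol{\cA}}:=\big(\cN(M,L_M,\cA_M)\big)_{M\in\N}.
\]
The \emph{unquantized} family $\cN^{\mathbf L,\R}$ corresponds to $\cA_M=\R$. For $\mathbf b=(b_M)\in\N^\N$, the \emph{uniformly quantized} family $\cN^{\mathbf L,\mathbf b}$ corresponds to $\cA_M=\Gamma_{b_M}$, where
\[
\Gamma_b:=2^{-b}\Z\cap[-1,1].
\]
\end{definition}
An element of $\Gamma_b$ is stored with $b+2$ bits. We say that a positive sequence $(u_M)$ has \emph{exponent} $\lambda$ if $\log u_M/\log M\to\lambda$.

\subsection{Boolean circuits and branching programs}
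\noindent Boolean circuits are made of constants, NOT gates, and AND and OR gates with two inputs.

\begin{definition}[Branching program]
A branching program of width $w$ and length $T\geq1$ on $\{0,1\}^m$ consists of a reading order $i_1,\dots,i_T\in\{1,\dots,m\}$, of maps $\delta_{t,0},\delta_{t,1}$ from $\{1,\dots,w\}$ to itself for $1\leq t\leq T$, and of a set of accepting states. On input $\xi$, it starts in state $1$ and applies $\delta_{t,\xi_{i_t}}$ for $t=1,\dots,T$. It outputs $1$ if the final state is accepting, and $0$ otherwise.
\end{definition}

We use three classical facts.
\begin{itemize}
\item[(B1)] Every Boolean function of $k$ bits has a circuit of depth $\cO(k)$ \cite{Wegener}.
\item[(B2)] The sum of $N$ integers of $N$ bits, and the product and the comparison of two such integers, have circuits of depth $\cO(\log N)$ \cite{Wegener}.
\item[(B3)] A Boolean function with a circuit of depth $D$ has a branching program of width $5$ and length at most $4^D$ (Barrington's theorem \cite{Barrington}).
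\end{itemize}
By inserting identity maps, a program of length at most $T$ can be given the cyclic reading order $1,\dots,m,1,\dots,m,\dots$ and length exactly $mT$.

\section{Simultaneous evaluation of branching programs}\label{sec:packing}
\noindent Evaluating $n$ branching programs one after the other takes a number of layers linear in $n$. If only a linear combination of their outputs is wanted, about $\sqrt n$ layers suffice. The proof is in appendix~\ref{app:packing}.

\begin{thm}\label{thm:packing}
Let $g_1,\dots,g_n:\{0,1\}^m\to\{0,1\}$ be computed by branching programs of width $w$ and length $T$ with the same reading order. Let $c_1,\dots,c_n\in\Z$ and $C\in\N$ satisfy $\sum_i|c_i|\leq C$, and set $\ell:=\log_2(2nwC)$. There is a ReLU network of width $\cO(m+w)$ and depth
\[
\cO\big(T^{3/2}\sqrt{n\ell}+T^2\ell\big)
\]
whose realization coincides with $F:=\sum_{i=1}^nc_ig_i$ on $\{0,1\}^m$. The implied constants are universal.
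\end{thm}

The $n$ programs may have completely unrelated transitions. The exponent $1/2$ is optimal. Indeed, indicators of points of $\{0,1\}^m$ have programs with $w=2$ and $T=m$. For $n=2^m$, the networks of the theorem therefore shatter $n$ points, whereas an architecture with $M$ parameters and depth $L$ has VC-dimension $\cO(ML\log M)$ \cite{BHLM}.

\begin{remark}[Related works]
For indicators of points, $F$ is a lookup table. The square root is then well known and comes from bit extraction \cite{BMM,BHLM,Yar18,HP}, which we also use in the last stage of the proof. Computing on many field elements at once, by viewing them as values of one polynomial, is an idea from cryptography \cite{FY,SV}. Storing an integer polynomial in one number is Kronecker's substitution. The split into $\sqrt n$ groups of size $\sqrt n$ goes back at least to \cite{PS}. To our knowledge, it had not been observed that these ideas combine inside a ReLU network. They do because a branching program only requires multiplications by constants and selections by input bits, and a ReLU layer performs both exactly, however long the numbers are.
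\end{remark}

\section{Emulation of $n$-term expansions by ReLU neural networks}\label{sec:emul}
\noindent We now pass from Boolean to real inputs. The next definition measures the cost of evaluating one function from the leading digits of its argument.

\begin{definition}[$(s,\eps)$-computable function]\label{def:comp}
Let $s\geq2$ be an integer and $\eps>0$. A measurable function $\phi:[0,1]^d\to\R$ is \emph{$(s,\eps)$-computable} if there are numbers $a_1,\dots,a_s\in[-2^s,2^s]$ and Boolean functions $g_1,\dots,g_s$ of the $ds$ binary digits of $k\in\{0,\dots,2^s-1\}^d$, with circuits of depth at most $\log_2s$, such that
\[
\Big|\phi(x)-\sum_{j=1}^sa_jg_j(k)\Big|\leq\eps\qquad\text{whenever }x\in[0,1]^d\text{ and }\|x-2^{-s}k\|_\infty\leq2^{1-s}.
\]
\end{definition}
Typically, the $g_j$ are the digits of an approximate value of $\phi$. The property persists when $s$ is replaced by $s'\geq s$. Indeed, it suffices to keep the $s$ leading digits of each coordinate, since $2^{1-s'}+(2^{-s}-2^{-s'})\leq2^{1-s}$.

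The following theorem is our main construction. It is proved in appendix~\ref{app:emul}.

\begin{thm}\label{thm:emul}
There is a universal constant $c$ with the following property. Let $\phi_1,\dots,\phi_n$ be $(s,\eps)$-computable functions on $[0,1]^d$, let $c_1,\dots,c_n\in[-2^s,2^s]$, and set $P:=c\,d^5(s+\log_2n)^{11}$. For every integer $1\leq b\leq\sqrt n$, there is a ReLU network with parameters $\theta$ in $\Gamma_b$, with
\[
\text{width}\leq c\,(d+n/b^2),\qquad\text{depth}\leq Pb,\qquad\text{number of non-zero parameters}\leq Pn/b,
\]
such that
\[
\sup_{x\in[0,1]^d}\Big|\sum_{i=1}^nc_i\phi_i(x)-R_\theta(x)\Big|\leq\eps\sum_{i=1}^n|c_i|+2^{-s}.
\]
\end{thm}

For $b=\floor{\sqrt n}$, the width is $\cO(d)$ and the depth is at most $P\sqrt n$. For every $b$, the non-zero parameters contain $\cO(Pn)$ bits in total. The theorem thus reduces the number of parameters, and not the memory.

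\begin{cor}[Shallow networks and Barron functions]\label{cor:shallow}
Let $\mathcal S_n$ be the set of functions $x\mapsto\sum_{i=1}^nc_i\rho(\langle\omega_i,x\rangle+t_i)$ with $\sum_i|c_i|\leq1$ and $\|\omega_i\|_1+|t_i|\leq1$. There is a universal constant $c'$ such that the following holds for networks of width at most $c'd$ with parameters in $[-1,1]$.
\begin{itemize}
\item[(i)] For $0<\eps\leq1/2$, every element of $\mathcal S_n$ is within $\eps$, uniformly on $[0,1]^d$, of such a network of depth at most $\sqrt n\,(d\log_2(2n/\eps))^{c'}$.
\item[(ii)] For $L\geq2$, every function in the closure of $\bigcup_n\mathcal S_n$ in $L^2(\mu)$ is within $(2d\log_2L)^{c'}/L$, in $L^2(\mu)$, of such a network of depth at most $L$.
\end{itemize}
\end{cor}
\begin{proof}
(i) Let $N:=\ceil{\log_2(8(d+1)/\eps)}$ and $s\geq N$. In the setting of Definition~\ref{def:comp}, keep $N$ fractional digits of $\omega_i$, $t_i$ and $2^{-s}k$. This changes $\rho(\langle\omega_i,x\rangle+t_i)$ by at most $(d+4)2^{-N}\leq\eps/2$. By (B2), the $\cO(N)$ digits of the resulting value have circuits of depth $\cO(\log(dN))$. Each neuron is thus $(s,\eps/2)$-computable for some $s=(dN)^{\cO(1)}$. Apply Theorem~\ref{thm:emul} with $b=\floor{\sqrt n}$.

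(ii) The neurons have norm at most $1$. By Maurey's lemma \cite[Lem.~1]{Barron}, the function is within $2n^{-1/2}$ of $\mathcal S_n$. By (i) with $\eps=(4n)^{-1/2}$, for every $n\leq L^2$ it is within $3n^{-1/2}$ of a network of depth at most $Q\sqrt n$, where $Q=(2d\log_2L)^{\cO(1)}$. Take $n=\floor{(L/Q)^2}$ if $L\geq Q$, and the zero network otherwise.
\end{proof}

\begin{remark}[Related works]
Vardi, Yehudai and Shamir \cite{VYS} turn wide networks of any depth into networks of width $\cO(d)$, at the price of a moderate increase in the number of parameters. For one hidden layer, Corollary~\ref{cor:shallow} shows that this number can instead be reduced to about its square root. The exponent of $L$ in (ii) is the best one that holds in all dimensions, see Example~\ref{ex:variation}.
\end{remark}

\section{Parallelizable dictionaries}\label{sec:dict}
\noindent We let the set of available atoms depend on the number of terms. This covers continuously parameterized dictionaries, as well as the usual restriction to the first $\pi(n)$ elements of a countable dictionary.

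\begin{definition}[Parallelizable dictionary]\label{def:dict}
A \emph{dictionary} is a sequence $(\cD_n)_{n\in\N}$ of subsets of $L^p$. It is \emph{parallelizable} if for every $a>0$ there are integers $s_n=n^{o(1)}$ such that, for $n$ large enough, every $\phi\in\cD_n$ is within $n^{-a}$ in $L^p$ of an $(s_n,n^{-a})$-computable function. A \emph{parallelizable family} is a sequence $\Sigma$ of the form
\[
\Sigma_n=\Big\{\sum_{i=1}^nc_i\phi_i:\ \phi_i\in\cD_n,\ |c_i|\leq\pi(n)\Big\},
\]
where $(\cD_n)$ is parallelizable and $\pi$ is a polynomial.
\end{definition}

Polynomial accuracy involves numbers with $N=\cO(\log n)$ digits. The definition asks for circuits of depth $o(N)$, while arithmetic operations only need depth $\cO(\log N)$. We now give a criterion that uses this margin. An \emph{$N$-approximation} of $u\in\R^k$ is a point of $(2^{-N}\Z)^k$, written in binary, at distance at most $2^{-N}$ from $u$ in the maximum norm.

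\begin{definition}[The class $\cP$]
A continuous function $\psi:\R^k\to\R$ belongs to $\cP$ if there is an integer $A\geq2$ such that, for $N$ large enough, $|\psi|\leq2^{AN}$ on $[-2^N,2^N]^k$, and a circuit of depth $o(N)$ maps every $AN$-approximation of every $u$ in this cube to an $N$-approximation of $\psi(u)$.
\end{definition}

\begin{lemma}\label{lem:P}
The class $\cP$ is stable under composition. It contains:
\begin{itemize}
\item[(a)] real constants, coordinates, addition, multiplication and $\rho$;
\item[(b)] all Schwartz functions and all $\Z^k$-periodic $C^\infty$ functions;
\item[(c)] all compactly supported H\"older continuous functions on $\R$ that satisfy a refinement equation $\psi(u)=\sum_j\alpha_j\psi(2u-j)$ with finitely many $j\in\Z$.
\end{itemize}
\end{lemma}

\begin{prop}\label{prop:dict}
If $\Psi:\R^k\times\R^d\to\R$ belongs to $\cP$, then $\cD_n:=\{\Psi(\omega,\cdot):\|\omega\|_\infty\leq\pi(n)\}$ defines a parallelizable dictionary in every $L^p(\mu)$. If $p<\infty$ and $\mu$ has a bounded density, this remains true when each atom may be multiplied by the indicators of a fixed number of arbitrary half-spaces.
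\end{prop}

Both results are proved in appendix~\ref{app:dict}. Finite unions of parallelizable dictionaries are clearly parallelizable.

\begin{example}\label{ex:dict}
With polynomially bounded parameters, the following atoms form parallelizable dictionaries.
\begin{itemize}
\item Sinusoids of arbitrary frequencies, and Gabor atoms with a Schwartz window.
\item Affine systems $x\mapsto\omega_0\psi(Ux-t)$, where $U$ is a matrix and $\psi$ is a Schwartz function, or a tensor product of continuous B-splines, Daubechies scaling functions or Daubechies wavelets. This includes wavelets and shearlets with such generators, and Gaussians with free centers and covariances.
\item Ridge functions $x\mapsto\rho(\langle\omega,x\rangle+t)^k$, for a fixed $k\geq1$.
\item For $p<\infty$ and $\mu$ of bounded density: Heaviside ridge functions, and polynomials of fixed degree restricted to arbitrary simplices or boxes.
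\end{itemize}
\end{example}

\section{Approximation speeds of quantized and unquantized ReLU neural networks}\label{sec:speeds}

\subsection{Networks versus dictionaries on an arbitrary set}
\noindent Optimizing over $b$ in Theorem~\ref{thm:emul} yields the following transference result. The set $\cC$ may be a single function. The proofs for this section are in appendix~\ref{app:speeds}.

\begin{thm}\label{thm:lower}
Let $\Sigma$ be a parallelizable family, let $\mathbf L$ have exponent $\lambda\in(0,1]$, and let $\mathbf b$ have exponent $\beta\geq0$. For every $\cC\subset L^p$ such that $\gapp(\cC|\Sigma)>0$,
\[
\gapp(\cC|\cN^{\mathbf L,\mathbf b})\geq\big(1+\min(\lambda,\beta)\big)\,\gapp(\cC|\Sigma).
\]
When $\lambda=\beta=1$, the factor $2$ is achieved by networks of width $\cO(d)$.
\end{thm}

\subsection{Encoding speeds and the exact law}
\noindent The next theorem extends the inequality $\gapp\leq\genc$ of \cite{EPGB,GBGR} to polynomial depths and precisions. No bound is imposed on the magnitude of the weights. Part (ii) follows the pseudo-dimension method used for instance in \cite{Yar18,AFGM,Siegel}.

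\begin{thm}\label{thm:upper}
Let $\mathbf L$ have exponent $\lambda\in[0,1]$ and let $\cC\subset L^p$ be non-empty.
\begin{itemize}
\item[(i)] If the sets $\cA_M$ are finite and $\log_2|\cA_M|$ has exponent $\beta\geq0$, then $\gapp(\cC|\cN^{\mathbf L,\boldsymbol\cA})\leq(1+\beta)\genc(\cC)$.
\item[(ii)] If $\gapp(\cC|\Sigma)>0$ for some parallelizable family $\Sigma$, then $\gapp(\cC|\cN^{\mathbf L,\R})\leq(1+\lambda)\genc(\cC)$.
\end{itemize}
\end{thm}

\begin{definition}[Matched set]
A set $\cC\subset L^p$ is \emph{matched} if $0<\genc(\cC)<\infty$ and $\gapp(\cC|\Sigma)\geq\genc(\cC)$ for some parallelizable family $\Sigma$.
\end{definition}

\begin{cor}\label{cor:law}
Let $\cC$ be matched, let $\mathbf L$ have exponent $\lambda\in(0,1]$, and let $\mathbf b$ have exponent $\beta\geq0$. Then
\[
\gapp(\cC|\cN^{\mathbf L,\R})=(1+\lambda)\,\genc(\cC),\qquad
\gapp(\cC|\cN^{\mathbf L,\mathbf b})=\big(1+\min(\lambda,\beta)\big)\,\genc(\cC).
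\]
Moreover, $\gapp(\cC|\cN^{\mathbf L,\boldsymbol\cA})\leq\gapp(\cC|\cN^{\mathbf L,\mathbf b})$ whenever $\log_2|\cA_M|$ has exponent $\beta$.
\end{cor}
\begin{proof}
Every quantized family is contained in $\cN^{\mathbf L,\R}$, so both parts of Theorem~\ref{thm:upper} apply to it. This gives all the upper bounds. The lower bounds are Theorem~\ref{thm:lower}, used with $b_M=M$ for the unquantized family.
\end{proof}

\begin{remark}[Related works]
For H\"older classes, the dependence on the depth is due to Yarotsky and to Yarotsky and Zhevnerchuk \cite{Yar18,YZ}. Super-convergence was then sharpened, and extended to Sobolev, Besov, anisotropic and mixed smoothness classes \cite{LSYZ,Siegel,Yang,YangFan,Nagler}. On their classes, these results have better subpolynomial factors than ours, and several cover all widths and depths of fully connected networks. The role of precision is analyzed in \cite{OSB} for univariate Lipschitz functions, see also \cite{MaoXu}. For non-localized dictionaries, Ma and Yang \cite{MaYang} asked whether super-convergence holds for spectral Barron functions. They approximate these functions by sums of sinusoids with polynomially bounded frequencies, so Theorem~\ref{thm:lower} doubles their exponent as a special case.
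\end{remark}

\subsection{Examples of matched sets}
\noindent The first example rests on an argument of Donoho \cite{Donoho}, which we recall in the appendix.

\begin{prop}[Sets defined by coefficient decay]\label{prop:solid}
Let $(\phi_i)_{i\in\N}$ be an orthonormal basis of $L^2$ such that $\cD_n=\{\phi_1,\dots,\phi_n\}$ defines a parallelizable dictionary. Let $\cC\subset L^2$ satisfy $0<\genc(\cC)<\infty$ and:
\begin{itemize}
\item if $f\in\cC$ and $|\langle g,\phi_i\rangle|\leq|\langle f,\phi_i\rangle|$ for all $i$, then $g\in\cC$;
\item $\sup_{f\in\cC}\sum_{i>n}|\langle f,\phi_i\rangle|^2=\cO(n^{-2\alpha})$ for some $\alpha>0$.
\end{itemize}
Then $\cC$ is matched.
\end{prop}

The trigonometric basis and the periodized continuous Daubechies bases are admissible. The first condition holds for the ball of any weighted, mixed or weak $\ell^q$ norm of the coefficients.

\begin{example}[Variation spaces]\label{ex:variation}
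Let $d\geq2$, $k\geq1$, and let $\mu$ be uniform on the ball inscribed in the cube, which we identify with the unit ball. Let $\cC$ be the closed symmetric convex hull in $L^2$ of the functions $\rho(\langle\omega,\cdot\rangle+t)^k$ with $\|\omega\|_2=1$ and $|t|\leq2$. Set $\gamma:=\frac12+\frac{2k+1}{2d}$. Siegel and Xu \cite{SX} proved that the entropy numbers of $\cC$ are of order $n^{-\gamma}$, and that $n$-term expansions with coefficients bounded in $\ell^1$ achieve error $\cO(n^{-\gamma})$. Hence $\cC$ is matched. Unquantized ReLU networks with $L_M=M$ approximate it at speed exactly
\[
1+\frac{2k+1}{d}.
\]
With $M^{o(1)}$ bits per weight, the speed is exactly half of this.
\end{example}

\subsection{A constant number of bits on an arbitrary set}
\noindent We complete the picture with a simple observation that covers $\lambda=0$ and sets that are not matched. It trades precision for depth, as in \cite{Ding,OSB}.

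\begin{prop}\label{prop:five}
Given $\mathbf L$ and $\pi$, there are integers $t_M=\cO(L_M\log^2M)$ such that, for $M\geq2$, every element of $\cN(M,L_M,[-\pi(M),\pi(M)])$ is within $M^{-\log_2M}$, uniformly on $[0,1]^d$, of an element of $\cN(t_MM,t_ML_M,\Gamma_1)$.
\end{prop}

If $\mathbf L$ has exponent $\lambda$, then $t_MM\leq M^{1+\lambda+o(1)}$. Thus, on every set, networks with weights in $\{0,\pm\frac12,\pm1\}$ and free depth retain at least the fraction $1/(1+\lambda)\geq1/2$ of any positive speed achieved with polynomially bounded real weights. By Corollary~\ref{cor:law}, this worst case occurs on every matched set when $\lambda>0$. At polylogarithmic depth, three bits per weight lose nothing, provided that the degree of the polylogarithm may increase.

\section{Conclusion}\label{sec:conc}
\noindent\textbf{Networks versus dictionaries.} Deep ReLU networks emulate $n$-term expansions with $n^{1/2+o(1)}$ parameters (Theorem~\ref{thm:emul}). Neither smoothness of the target nor localization of the atoms is needed. They are therefore at least twice as fast as every parallelizable dictionary, on every set.

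\textbf{Quantization.} On matched sets, the speed is governed by the product of the number of weights with the smaller of the depth and the precision (Corollary~\ref{cor:law}). Up to factors $M^{o(1)}$, the number of bits shown to be sufficient in \cite{GBGR} is also necessary on these sets, for every quantization scheme.

\textbf{Perspectives.} We do not know whether real weights double the speed of quantized networks on sets that are not matched. Our construction compresses sums of independent small computations, and it does not apply to a general sparse network. Nor does it cover atoms that are only known to have networks of polylogarithmic size, which is the assumption of \cite{EPGB}. It would also be useful to reduce the factor $P$ in Theorem~\ref{thm:emul}, which we have not optimized. Finally, as in \cite{GBGR}, only the weights are quantized here. The neurons compute exactly, and the construction depends on this.

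\appendices

\section{Register programs}\label{app:registers}
\noindent We describe networks as programs acting on $r$ real registers. Initially, some registers hold the input and the others hold $0$. A \emph{step} simultaneously replaces each register by an affine function of all the registers, or by $\rho$ of such a function. The \emph{coefficients} of the program are those of these affine functions, constant terms included. Keeping a register unchanged uses one non-zero coefficient. The output is the final value of one register.

\begin{lemma}\label{lem:compile}
Consider a program with $r$ registers, $D\geq1$ steps, and at most $Z\geq1$ non-zero coefficients in total.
\begin{itemize}
\item[(i)] It computes the realization of a ReLU network of width at most $2r$ and depth $D+1$.
\item[(ii)] Suppose that its coefficients lie in $2^{-B}\Z\cap[-2^K,2^K]$ with $B,K\in\N$. Let $b\in\N$ and $t:=K+B/b$. Then it computes the realization of a network with parameters in $\Gamma_b$, width $\cO(r)$, depth $\cO(tD)$ and $\cO(tZ)$ non-zero parameters.
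\end{itemize}
\end{lemma}
\begin{proof}
(i) Represent a register $y$ by the two neurons $\rho(y)$ and $\rho(-y)$, whose difference is $y$. A step is then one layer. If the step applies $\rho$ to a register, the second neuron of this register gets zero parameters. A last affine layer returns the output. The non-zero parameters are $\pm1$ or, up to sign, coefficients of the program, and there are at most $4Z+2$ of them.

(ii) Let $A$ be the affine map of a step and $q:=\ceil{(K+B)/b}$. Expand the absolute values of the coefficients of $2^{-K}A$ in base $2^b$. This gives
\[
A=2^K\sum_{j=0}^{q-1}2^{-bj}A_j,
\]
where $A_j$ has coefficients in $\Gamma_b$ that vanish wherever those of $A$ do. Let $y$ be the vector of registers, and let $v,v'$ be two auxiliary vectors. Set $v\leftarrow A_{q-1}(y)$, then $v\leftarrow A_j(y)+2^{-b}v$ for $j=q-2,\dots,0$. Set $v'\leftarrow v$ and repeat $K$ times $(v,v')\leftarrow(v+v',v+v')$. Now $v=A(y)$. Copy $v$ to $y$, applying $\rho$ where required.

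These $q+K+2=\cO(t)$ steps have coefficients in $\Gamma_b$. We only keep the coordinates of $y$ that $A$ reads, and the coordinates of $v,v'$ on which $A$ is not identically zero. Each new step then has at most a constant times as many non-zero coefficients as $A$. Conclude with the construction of (i).
\end{proof}

For $\delta>0$, define $\chi_\delta(u):=\rho(u/\delta+1)-\rho(u/\delta)$. This equals $1$ for $u\geq0$ and $0$ for $u\leq-\delta$. The next lemma is the usual bit extraction \cite{BMM}.

\begin{lemma}\label{lem:bits}
Let $k\in\N$ and $1/\delta\in\N$. Suppose that a register holds $y+\vartheta$, where $y\in\{0,\dots,2^k-1\}$ and $0\leq\vartheta\leq1-\delta$. Then $\cO(k)$ steps on $\cO(1)$ registers, with integer coefficients bounded by $2^k/\delta$, produce the binary digits of $y$ one after the other and leave $\vartheta$ in the register.
\end{lemma}
\begin{proof}
Call the register $u$. For $i=k-1,\dots,0$, set $\zeta\leftarrow\chi_\delta(u-2^i)$ and $u\leftarrow u-2^i\zeta$. The fractional part of $u$ stays equal to $\vartheta$. Hence $u-2^i$ is never in $(-\delta,0)$, and by induction $\zeta$ is the digit of weight $2^i$ of $y$.
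\end{proof}

\section{Simultaneous evaluation (Proof of Theorem~\ref{thm:packing})}\label{app:packing}
\noindent We prove a more flexible statement, in which the program has access to $\xi\in\{0,1\}^m$ only through \emph{loads}. A load puts a prescribed bit $\xi_i$ in a register.

\begin{prop}\label{prop:packing}
In the setting of Theorem~\ref{thm:packing}, let $1\leq S\leq n$ and $G\geq1$ be integers. There is a program that computes $F(\xi)$ with
\[
T\ceil{n/(SG)}\ \text{ loads}\qquad\text{and}\qquad\cO\big(T\ceil{n/(SG)}+ST^2\ell\big)\ \text{ steps}.
\]
It has $\cO(Gw)$ registers and $\cO(Gw^2)$ non-zero coefficients per step. Its coefficients are dyadic numbers with $\cO(ST\ell)$ fractional digits and magnitude $2^{\cO(T\ell)}$.
\end{prop}

\begin{proof}
Let $Q:=\ceil{n/S}$. After adding terms with coefficient zero, arrange the sum in $Q$ rows of length $S$:
\[
F=\sum_{r=1}^{Q}\sum_{j=1}^{S}c_{r,j}\,g_{r,j}.
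\]
By Bertrand's postulate, there is a prime $\mathfrak p$ with $\max(S,2C)<\mathfrak p\leq2\max(S,2C)$. Let $\Lambda$ be the least power of two with $\Lambda\geq nw\mathfrak p$, and define $\tau$ and the integer $B$ by
\[
\tau=2^{-B}:=\frac{1}{4\Lambda^{T+2}}.
\]
Then $\log_2\Lambda=\cO(\ell)$ and $B=\cO(T\ell)$. Moreover, $Q\leq\Lambda$ and $wS\mathfrak p\leq\Lambda$.

\emph{Step 1: interpolation of each row.} Identify the states with the canonical basis $\mathbf e_1,\dots,\mathbf e_w$ of $\R^w$. For $\zeta\in\{0,1\}$, let $E^{r,j}_{t,\zeta}\in\{0,1\}^{w\times w}$ be the matrix of the map $\delta_{t,\zeta}$ in the program of $g_{r,j}$. Let $o^{r,j}$ be the row vector equal to $c_{r,j}$ on the accepting states and to $0$ elsewhere. Then
\[
c_{r,j}\,g_{r,j}(\xi)=o^{r,j}\,E^{r,j}_{T,\xi_{i_T}}\cdots E^{r,j}_{1,\xi_{i_1}}\mathbf e_1 .
\]
The points $1,\dots,S$ are distinct modulo $\mathfrak p$. Entry-wise Lagrange interpolation therefore gives matrices $E^r_{t,\zeta}(z)$ and row vectors $o^r(z)$ such that
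\[
E^r_{t,\zeta}(j)\equiv E^{r,j}_{t,\zeta},\qquad o^r(j)\equiv o^{r,j}\pmod{\mathfrak p},\qquad j=1,\dots,S.
\]
Their entries are polynomials of degree less than $S$ with coefficients in $\{0,\dots,\mathfrak p-1\}$. Working in $\Z[z]$, with no reduction modulo $\mathfrak p$, define
\[
Y_\xi(z):=\sum_{r=1}^Qo^r(z)\,E^r_{T,\xi_{i_T}}(z)\cdots E^r_{1,\xi_{i_1}}(z)\,\mathbf e_1=\sum_{k=0}^{\Delta}y_kz^k,\qquad\Delta:=(T+1)(S-1).
\]
The $y_k$ are non-negative integers that depend on $\xi$. Each interpolated entry is at most $S\mathfrak p$ at $z=1$, so
\begin{equation}\label{eq:digits}
0\leq y_k\leq Y_\xi(1)\leq Q\,w^T(S\mathfrak p)^{T+1}\leq\Lambda^{T+2}=\frac1{4\tau}.
\end{equation}
Evaluation at $z=j$ gives $Y_\xi(j)\equiv\sum_rc_{r,j}g_{r,j}(\xi)$. Summing over $j$, we obtain
\begin{equation}\label{eq:trace}
F(\xi)\equiv\sum_{k=0}^{\Delta}\sigma_ky_k\pmod{\mathfrak p},\qquad\text{where }\sigma_k:=\sum_{j=1}^Sj^k
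\end{equation}
does not depend on $\xi$.

\emph{Step 2: computation of the real number $Y_\xi(\tau)$.} Define the constant real matrices $A^r_{t,\zeta}:=E^r_{t,\zeta}(\tau)/\Lambda$. Their entries lie in $[0,1/w]$, so they map $[0,1]^w$ into itself. Let $\mathbf 1:=(1,\dots,1)^\top$. For $v\in[0,1]^w$ and $\zeta\in\{0,1\}$, we have
\begin{equation}\label{eq:gate}
A^r_{t,\zeta}v=\rho\big(A^r_{t,0}v-\zeta\mathbf 1\big)+\rho\big(A^r_{t,1}v+(\zeta-1)\mathbf 1\big),
\end{equation}
because the term that is not selected has a non-positive argument. Both arguments are affine in $(v,\zeta)$.

To process row $r$, set $v\leftarrow\mathbf e_1$. For $t=1,\dots,T$, load $\zeta=\xi_{i_t}$ and update $v$ by \eqref{eq:gate}, which takes two steps. Then add $o^r(\tau)v/\Lambda$ to a register $u$, initially zero. All rows have the same reading order, so we can process them in batches of $G$ rows that share their loads. After $\ceil{Q/G}=\ceil{n/(SG)}$ batches, $u=Y_\xi(\tau)/\Lambda^{T+1}$. Multiply $u$ by $\Lambda^{T+1}$. All the coefficients used so far are multiples of $\tau^S$ and are bounded by $2^B$.

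\emph{Step 3: decoding.} Let $u_k:=\sum_{i\geq k}y_i\tau^{i-k}$. Then $u_0=Y_\xi(\tau)$ and $u_k=y_k+\tau u_{k+1}$. By \eqref{eq:digits},
\[
y_k<2^B\qquad\text{and}\qquad0\leq\tau u_{k+1}\leq\frac{1}{4(1-\tau)}\leq\frac12 .
\]
Initialize a register $a$ to $C$. For $k=0,\dots,\Delta$, apply Lemma~\ref{lem:bits} with $\delta=1/2$ to $u=u_k$. When the digit $\zeta$ of weight $2^i$ of $y_k$ is produced, add $(2^i\sigma_k\bmod\mathfrak p)\,\zeta$ to $a$. After the last digit, multiply $u$ by $2^B$ to get $u_{k+1}$. This takes $\cO(B(\Delta+1))=\cO(ST^2\ell)$ steps in total.

By \eqref{eq:trace}, the register $a$ now holds an integer congruent to $C+F(\xi)$. It satisfies $0\leq a<2^I\mathfrak p$, where $I:=\ceil{\log_2(B(\Delta+1)+1)}=\cO(B)$. For $i=I-1,\dots,0$, set
\[
a\leftarrow a-2^i\mathfrak p\,\chi_1(a-2^i\mathfrak p).
\]
This replaces $a$ by its remainder modulo $\mathfrak p$. Since $0\leq C+F(\xi)\leq2C<\mathfrak p$, the remainder is $C+F(\xi)$. Output $a-C$. Step 3 uses $\cO(1)$ registers and integer coefficients of magnitude $2^{\cO(B)}$.
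\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Take $G=1$ and $S=\ceil{\sqrt{n/(T\ell)}}$. Keep $\xi$ in $m$ additional registers, so that a load is one step, and apply Lemma~\ref{lem:compile}(i).
\end{proof}

\section{Emulation of expansions (Proof of Theorem~\ref{thm:emul})}\label{app:emul}
\noindent\emph{Reduction to branching programs.} Let $a_{i,j}$ and $g_{i,j}$ be given by Definition~\ref{def:comp} for $\phi_i$. Set $e:=s+\ceil{\log_2(ns)}$, let $c_{i,j}$ be $2^ec_ia_{i,j}$ rounded toward zero to an integer, and let $F:=\sum_{i,j}c_{i,j}g_{i,j}$. Since $ns2^{-e}\leq2^{-s}$,
\begin{equation}\label{eq:table}
\Big|\sum_ic_i\phi_i(x)-2^{-e}F(k)\Big|\leq\eps':=\eps\sum_i|c_i|+2^{-s}\qquad\text{if }\|x-2^{-s}k\|_\infty\leq2^{1-s}.
\end{equation}
By (B3), the $ns$ functions $g_{i,j}$ have branching programs of width $5$ and length at most $s^2$. With the cyclic reading order on $ds$ bits, they all have length $T:=ds^3$. We can take $C=ns2^{e+2s}$, so that $\ell=\cO(s+\log n)$ and $e\leq\ell$.

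Apply Proposition~\ref{prop:packing} to these $ns$ terms with $S:=b$ and $G:=\ceil{n/b^2}$. Since $\ceil{ns/(SG)}\leq sb$, it computes $F(k)$ with at most $Tsb$ loads and $\cO(bT^2\ell)$ steps.

\emph{Reading the digits of a real input.} A continuous function cannot return the digits of every $x$. Following \cite{LSYZ,Siegel}, we take a median over shifted grids. Let $\delta:=2^{-\ceil{\log_2(2d+1)}}$. For $x\in[0,1]^d$, $1\leq i\leq d$ and $0\leq j\leq2d$, define
\[
u_i^{(j)}:=(2^s-1)x_i+j\delta\in[0,2^s),\qquad k_i^{(j)}:=\floor{u_i^{(j)}}.
\]
We have $2^sx_i-k_i^{(j)}\in(-1,2)$, so \eqref{eq:table} applies to $x$ and $k^{(j)}$ for every $j$.

Call $j$ \emph{good} if the fractional part of $u_i^{(j)}$ is at most $1-\delta$ for every $i$. For fixed $i$, the numbers $u_i^{(j)}$ are at mutual distance at least $\delta$ modulo $1$. At most one of them has its fractional part in $(1-\delta,1)$. Hence at least $d+1$ of the $2d+1$ indices are good.

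Keep $x$ in $d$ registers. For $j=0,\dots,2d$ in turn, reset the working registers, run the program for $F$, and store $2^{-e}$ times its output. To perform a load, compute the relevant $u_i^{(j)}$ and run Lemma~\ref{lem:bits} until the required digit is produced. This takes $\cO(s)$ steps. If $j$ is good, all loads are exact, and the stored value is within $\eps'$ of $\sum_ic_i\phi_i(x)$.

A strict majority of the stored values thus lies in an interval of radius $\eps'$ around the target, and so does their median. Output the median. It is obtained by odd-even transposition sort, which uses $2d+1$ rounds of disjoint exchanges $(y,y')\leftarrow(y-\rho(y-y'),\,y'+\rho(y-y'))$.

\emph{Size.} Since $s^2\leq T$, the whole program has $\cO(dbT^2\ell)$ steps. It has $\cO(d+G)$ registers and $\cO(d+G)$ non-zero coefficients per step. Its coefficients have $\cO(bT\ell)$ fractional digits and magnitude $2^{\cO(T\ell)}$. Lemma~\ref{lem:compile}(ii) applies with $t=\cO(T\ell)$. It gives a network with parameters in $\Gamma_b$, width $\cO(d+n/b^2)$ and depth
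\[
\cO(dbT^3\ell^2)=\cO\big(d^4(s+\log_2n)^{11}\,b\big).
\]
The number of non-zero parameters is at most $\cO(d+G)$ times this bound. Since $b^2\leq n$, we have $d+G=\cO(dn/b^2)$, and the theorem follows. \qed

\section{Examples of parallelizable dictionaries}\label{app:dict}
\begin{proof}[Proof of Lemma~\ref{lem:P}]
For $N'>N$, rounding an $N'$-approximation to the nearest multiple of $2^{-N}$ gives an $N$-approximation. By (B2), this takes depth $\cO(\log N)$ on numbers with $\cO(N)$ digits. In particular, the constant $A$ can always be increased.

\emph{Composition.} Let $\psi,\psi_1,\dots,\psi_k\in\cP$ have the same constant $A$. Let $\|u\|_\infty\leq2^N$, so that $|\psi_i(u)|\leq2^{AN}$. From an $A^3N$-approximation of $u$, we compute $A^2N$-approximations of the $\psi_i(u)$. From these we compute an $AN$-approximation of $\psi(\psi_1(u),\dots,\psi_k(u))$, which we round. The depth is $o(N)$ and the value is bounded by $2^{A^2N}$.

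Item (a) follows from (B2), the digits of a constant being wired into the circuit. In (b) and (c), $\psi$ is bounded and H\"older continuous. We choose $A$ such that $|\psi(u)-\psi(\tilde u)|=\cO(2^{-2N})$ for every $AN$-approximation $\tilde u$ of $u$. It then suffices, for each fixed $h\in(0,1)$, to compute $\psi(\tilde u)$ within $\cO_h(2^{-2N})$ in depth $\cO(hN)+\cO_h(\log N)$, where the constant in $\cO(hN)$ does not depend on $h$.

(b) If $\psi$ is a Schwartz function and $N$ is large, then $|\psi|\leq2^{-2N}$ outside $[-2^{\ceil{hN}},2^{\ceil{hN}})^k$, and we output $0$ there. If $\psi$ is periodic, we drop the integer part of $\tilde u$. Cut the remaining region into dyadic cubes of side $2^{-\ceil{hN}}$. The cube containing $\tilde u$ is specified by $\cO(hN)$ digits of $\tilde u$.

All derivatives of $\psi$ are bounded. On each cube, the Taylor polynomial of degree $\ceil{2/h}$ at a corner therefore has error $\cO_h(2^{-2N})$. By (B1), its $\cO_h(1)$ coefficients, rounded to $2N$ fractional digits, are obtained from the index of the cube in depth $\cO(hN)$. By (B2), it is evaluated in depth $\cO_h(\log N)$.

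(c) Let $\psi$ be supported in $[-J,J]$ with $J\in\N$. Set $\mathbf v(t):=(\psi(t+i))_{|i|\leq J}$ for $t\in[0,1]$. The values $\psi(t+i)$ with $|i|>J$ vanish. The refinement equation thus gives two matrices $U_0,U_1$ such that $\mathbf v((t+\zeta)/2)=U_\zeta\mathbf v(t)$. If $\tilde u=i+0.\zeta_1\dots\zeta_{AN}$ in binary, then $\psi(\tilde u)$ is zero for $|i|>J$, and otherwise it is coordinate $i$ of
\[
U_{\zeta_1}\cdots U_{\zeta_{AN}}\mathbf v(0).
\]
Split the digits into at most $\ceil{A/h}$ blocks of length at most $\ceil{hN}$. The product over a block has entries of magnitude $2^{\cO(N)}$. By (B1), these entries are obtained to $A'N$ fractional digits in depth $\cO(hN)$, for any constant $A'$ and for all blocks in parallel. Multiplying these $\cO_h(1)$ matrices and an $A'N$-approximation of $\mathbf v(0)$ takes depth $\cO_h(\log N)$. For $A'$ large enough, the error is $\cO_h(2^{-2N})$.
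\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dict}]
Fix $a>0$, and let $N:=\ceil{\log_2\max(\pi(n),n^a)}$. Let $A$ be the constant of $\Psi$. Wire an $AN$-approximation of $\omega$ into the circuit of $\Psi$.

Suppose that $s\geq AN+2$, and that $x'\in(2^{-s}\Z)^d$ satisfies $\|x-x'\|_\infty\leq2^{1-s}$. Rounding $x'$ to the nearest multiple of $2^{-AN}$ gives an $AN$-approximation of $x$, and only involves $AN+1$ digits of each coordinate. We obtain $\Psi(\omega,x)$ within $2^{-N}\leq n^{-a}$ in depth $o(N)$. In two's complement, the result is a linear combination of $\cO(N)$ output bits with coefficients of magnitude $2^{\cO(N)}$. Hence $\Psi(\omega,\cdot)$ is $(s_n,n^{-a})$-computable with $s_n=\max(2^{o(N)},\cO(N))=n^{o(1)}$, independently of $\omega$.

On the cube, a half-space can be written, up to a null set, as $\{\langle\omega',x\rangle\geq t\}$ with $\|\omega'\|_2=1$ and $|t|\leq\sqrt d+1$. Its indicator differs from $\chi_1(n^{a'}(\langle\omega',x\rangle-t))$ on a set of measure $\cO(n^{-a'})$. The atoms are bounded by a polynomial in $n$. For $a'$ large enough, replacing the indicators by these ramps therefore costs at most $n^{-a}$ in $L^p$. By Lemma~\ref{lem:P}, the first part applies to the resulting products.
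\end{proof}

\section{Approximation speeds and encoding speeds}\label{app:speeds}
\noindent We first record what both bounds need from the dictionary.

\begin{lemma}\label{lem:proxy}
Let $\Sigma$ be a parallelizable family and $0<\gamma<\gapp(\cC|\Sigma)$. There are integers $s_n=n^{o(1)}$ and numbers $\eps_n\leq1$ with the following property. For $n$ large enough, every $f\in\cC$ is within $\cO(n^{-\gamma})$ in $L^p$, uniformly in $f$, of a function $\Phi_f=\sum_{i=1}^nc_i\phi_i$ such that the $\phi_i$ are $(s_n,\eps_n)$-computable and
\[
|c_i|\leq2^{s_n},\qquad\eps_n\sum_i|c_i|\leq n^{-\gamma},\qquad2^{-s_n}\leq n^{-\gamma}.
\]
\end{lemma}
\begin{proof}
Choose $a$ such that $n\pi(n)n^{-a}\leq n^{-\gamma}$ for large $n$, and let $\eps_n:=n^{-a}$. Take an element of $\Sigma_n$ within $\cO(n^{-\gamma})$ of $f$, and replace its atoms as in Definition~\ref{def:dict}. Increase $s_n$ by $\cO(\log n)$ to meet the first and third conditions.
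\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\kappa:=\min(\lambda,\beta)$. Fix $0<\gamma<\gapp(\cC|\Sigma)$ and $0<\eta<\lambda$. For large $M$, define
\[
b:=\max(1,\floor{M^{\kappa-\eta}}),\qquad n:=\floor{bM^{1-\eta}}.
\]
Since $b\leq M^{1-\eta}$, we have $b^2\leq n\leq M^2$. We also have $n\to\infty$, $n\geq M^{1+\kappa-2\eta}/4$, and $b\leq b_M$ for large $M$.

Apply Theorem~\ref{thm:emul} to the function $\Phi_f$ of Lemma~\ref{lem:proxy}. Here $P=n^{o(1)}\leq M^{\eta/2}$ for large $M$. The network has parameters in $\Gamma_b\subset\Gamma_{b_M}$, of which at most $Pn/b\leq M$ are non-zero. Its depth is at most
\[
Pb\leq\max(M^{\eta/2},M^{\kappa-\eta/2})\leq L_M,
\]
since both exponents are smaller than $\lambda$. It is within $\cO(n^{-\gamma})=\cO(M^{-(1+\kappa-2\eta)\gamma})$ of $f$, uniformly in $f\in\cC$. Let $\eta\to0$ and $\gamma\to\gapp(\cC|\Sigma)$. Finally, if $\kappa=1$ then $n\leq b(b+1)\leq2b^2$, so the width is $\cO(d)$.
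\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that the approximation speed under consideration is positive. Fix a smaller $\gamma>0$. There is a constant $c_0$ such that every $f\in\cC$ is within $\eps:=c_0M^{-\gamma}$ of a realization $R_f$ in the $M$-th set of the family. Let $\kappa:=\beta$ in case (i) and $\kappa:=\lambda$ in case (ii).

We will partition $\cC$ into at most $2^{M^{1+\kappa+o(1)}}$ subsets of diameter at most $11\eps$. This gives $H(\cC,11c_0M^{-\gamma})\leq M^{1+\kappa+o(1)}$. By monotonicity of $H$, it follows that $\genc(\cC)\geq\gamma/(1+\kappa)$, which is the claim.

A hidden neuron whose bias and incoming weights all vanish can be removed. Each $R_f$ can thus be realized with depth at most $L_M\leq M$ and all hidden widths equal to $M$. There are $2^{\cO(M\log M)}$ \emph{patterns}, that is, choices of the depth and of the positions of the non-zero parameters.

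(i) There are at most $2^{\cO(M\log M)}|\cA_M|^M$ possible functions $R_f$. Group the elements of $\cC$ according to $R_f$.

(ii) Apply Lemma~\ref{lem:proxy}, for some fixed exponent in $(0,\gapp(\cC|\Sigma))$, with $n$ a sufficiently large power of $M$. Write $s:=s_n=M^{o(1)}$ and partition $[0,1]^d$ into $2^{ds}$ dyadic cubes. By Definition~\ref{def:comp}, for large $M$ and every $f\in\cC$:
\begin{itemize}
\item $\|f-\Phi_f\|_p\leq\eps$;
\item $|\Phi_f|\leq U:=n2^s(s2^s+1)$;
\item the oscillation of $\Phi_f$ on each cube is at most $\eps$.
\end{itemize}
Let $\bar R_f$ be $R_f$ clipped to $[-U,U]$. We claim that there are a probability measure $\nu$ and a number $\delta>0$, with $\log(U/\delta)\leq M^{o(1)}$, such that for $f,f'\in\cC$,
\begin{equation}\label{eq:transfer}
\|\bar R_f-\bar R_{f'}\|_{L^1(\nu)}\leq\delta\quad\Longrightarrow\quad\|f-f'\|_p\leq11\eps.
\end{equation}

If $p<\infty$, take $\nu:=\mu$ and $\delta:=\eps^p(2U)^{1-p}$. The assumption in \eqref{eq:transfer} gives $\|\bar R_f-\bar R_{f'}\|_p\leq\eps$. Clipping does not increase the distance to $\Phi_f$, so $\|f-\bar R_f\|_p\leq3\eps$. The same holds for $f'$, and \eqref{eq:transfer} follows.

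If $p=\infty$, choose for each cube $I$ with $\mu(I)>0$ a point $x_I$ in the support of the restriction of $\mu$ to $I$. Let $v$ be a value taken by $\Phi_f$ on $I$. Almost everywhere on $I$, we have $|f-v|\leq2\eps$ and $|\bar R_f-v|\leq|R_f-v|\leq3\eps$. By continuity, $|\bar R_f(x_I)-v|\leq3\eps$. Hence $|f-\bar R_f(x_I)|\leq5\eps$ almost everywhere on $I$. Let $\nu$ be the average of the Dirac masses at the points $x_I$, and let $\delta:=2^{-ds}\eps$. The assumption in \eqref{eq:transfer} gives $|\bar R_f(x_I)-\bar R_{f'}(x_I)|\leq\eps$ for every $I$, and \eqref{eq:transfer} follows.

The networks with a given pattern belong to one feedforward architecture with $\cO(M)$ parameters and at most $L_M$ layers. Their pseudo-dimension is thus at most $V=\cO(ML_M\log M)$ \cite{BHLM}, and clipping does not increase it. By Haussler's theorem \cite{Haussler}, a class of $[0,1]$-valued functions of pseudo-dimension at most $V$ is covered by $e(V+1)(2e/\delta')^V$ balls of radius $\delta'\in(0,1]$ in $L^1(\nu)$, for every probability measure $\nu$. Rescale, take $\delta'=\delta/(4U)$, and take the union over the patterns. The functions $\bar R_f$ are then split into subsets of $L^1(\nu)$-diameter at most $\delta$, and the logarithm of the number of subsets is
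\[
\cO(M\log M)+\cO\big(V\log(U/\delta)\big)\leq M^{1+\lambda+o(1)}.
\]
By \eqref{eq:transfer}, this gives the required partition of $\cC$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solid}]
Fix an integer $A\geq\genc(\cC)/\alpha$. The dictionary $(\cD_{n^A})_{n\in\N}$ is parallelizable. The set $\cC$ is bounded, since its encoding speed is positive. Let $\Sigma$ be the family associated with this dictionary and with a constant bound on the coefficients that exceeds $\sup_{f\in\cC}\|f\|_2$.

Let $0<\gamma<\genc(\cC)$, so that $H(\cC,\eps)\leq c_0\eps^{-1/\gamma}$ for small $\eps$. Let $f\in\cC$, and let $\delta_n$ be the $n$-th largest of the numbers $|\langle f,\phi_i\rangle|$. For some set $I$ of $n$ indices, $\cC$ contains all the functions $\sum_{i\in I}\pm\delta_n\phi_i$. Suppose that $\delta_n>0$ and $n\geq8$. By the Varshamov--Gilbert bound \cite[Lem.~2.9]{Tsybakov}, at least $2^{n/8}$ sign vectors differ pairwise in at least $n/8$ positions. The corresponding functions are at mutual distance at least $\delta_n\sqrt{n/2}$. Hence $H(\cC,\delta_n\sqrt n/3)\geq n/8$.

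On the other hand, $H(\cC,(16c_0/n)^\gamma)\leq n/16$ for large $n$. By monotonicity, $\delta_n=\cO(n^{-\gamma-1/2})$ uniformly in $f$. Keeping the $n$ largest coefficients of $f$ thus gives error $\cO(n^{-\gamma})$. Discarding those with index larger than $n^A$ adds $\cO(n^{-A\alpha})=\cO(n^{-\gamma})$. Therefore $\gapp(\cC|\Sigma)\geq\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
As above, we may assume that the width is at most $W:=\max(M,d)$. Let $L\leq L_M$ be the depth. Round the parameters toward zero to multiples of $2^{-B}$. The weight matrices and biases have $\ell^\infty$ operator norm and $\ell^\infty$ norm at most $W\pi(M)$. By the Lipschitz bound \cite[Thm.~III.1]{GBGR}, the realization changes on $[0,1]^d$ by at most
\[
2WL^2(W\pi(M))^{L-1}2^{-B}.
\]
This is at most $M^{-\log_2M}$ for some $B=\cO(L_M\log M+\log^2M)$. The rounded network is a register program with $L$ steps and at most $M$ non-zero coefficients. Apply Lemma~\ref{lem:compile}(ii) with $b=1$ and $K=\cO(\log M)$.
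\end{proof}

\end{document}
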